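\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsthm,amssymb,amsmath,mathrsfs,wasysym}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\barX}{{\bar X}}
\newcommand{\barZ}{{\bar Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Thol}[1]{\mathscr T\text{-}\mathfrak{hol}(#1)}
\newcommand{\PiAB}{\Pi^{\tilde A}_B}
\newcommand{\DeAB}{\Delta^{\tilde A}_B}
\def\endrk{\hfill$\hexagon$}

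\begin{document}

\title[Torus invariants of $D$-modules and slices]
{Torus invariants of $D$-modules and restriction to a slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berkesch, Matusevich and
Walther that their functor $\PiAB$ carries holonomicity, regularity,
and reducible monodromy from a torus equivariant $D$-module to its
dehomogenization. The first two properties follow from writing
$\PiAB$ as one inverse image followed by one direct image, and the
third from a common eigenspace of the Euler operators. The original
statement also asserts that the output is always finitely generated
over the Weyl algebra. We show that this clause is false, and prove it
over the Laurent Weyl algebra.
\end{abstract}

\maketitle

The hypergeometric functions of Gelfand, Graev, Kapranov and
Zelevinsky~\cite{GGZ,GKZ} are homogeneous for the action of a torus, so
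they are determined by their values on a slice transverse to its
orbits. For instance, one recovers the Gauss series from
\[
x_1^{c-1}x_2^{-a}x_3^{-b}\;
{}_2F_1\!\left(a,b;c;\frac{x_1x_4}{x_2x_3}\right)
\]
by setting $x_1=x_2=x_3=1$.

To pass from equivariant to classical systems of differential
equations, Berkesch, Matusevich and Walther~\cite{BMW} take torus
invariants. Their functor $\PiAB$ turns graded $D$-modules on
$\barX=\CC^n$ into $D$-modules on a smaller affine space
$\barZ=\CC^m$. Their main result, the transfer
theorem~\cite[Theorem~4.2]{BMW}, says that if the input is holonomic,
is regular holonomic, or has reducible monodromy, then the same is true
of the output.

In this note we reprove that result, as Theorem~\ref{thm:transfer}, by
setting variables equal to one. There are a torus $Y$ and monomial
maps $\sigma\colon Y\to\barX$ and $\pi\colon Y\to\barZ$ such that
\[
\PiAB(M)\cong \pi_+\sigma^*M
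\]
for every graded module $M$. This settles holonomicity and regularity,
and the statement on monodromy comes down to linear algebra.

The proof in~\cite{BMW} rests on a study of extensions of graded
modules and of graded holonomic modules on a torus (Lemma~2.4 and
Theorem~2.7 there). It reduces two matrices to the identity, filters
the module until the Euler operators act by scalars, and compares
associated graded modules and growth of solutions (Lemmas~3.7 and~3.8
there). At the end it invokes the stability of (regular) holonomicity
under inverse and direct images. We retain the change of coordinates
and this last textbook fact, and need none of the other steps.

One clause of~\cite[Theorem~4.2]{BMW} cannot be proved as printed. It
asserts that $\PiAB(M)$ is finitely generated over the Weyl algebra
$D_\barZ$ even when $M$ is not holonomic, and
Example~\ref{ex:not fg} refutes this for all $\tilde A$ and $B$. We
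prove finite generation over the Laurent Weyl algebra $D_Z$, which is
the conclusion written in the proof in~\cite{BMW}, and over $D_\barZ$
when $M$ is holonomic. The three transfer statements are proved exactly
as they stand.

Restricting to a slice is not a new idea. The closest precedent
is~\cite[Theorem~1.4]{BMW-Horn}, where Berkesch, Matusevich and Walther,
inspired by Beukers, realize normalized Horn systems as restrictions of
lattice basis $D$-modules and deduce their (regular) holonomicity;
see also~\cite{CS} for systems in one variable. \v{S}penko and Van den
Bergh~\cite[\S4 and Appendix~A]{SVdB} show that pullback along a
splitting of the torus is an equivalence on weakly equivariant modules
with a fixed character. That a weakly equivariant module on a torus
bundle is determined by its invariants is part of the general theory
in~\cite{BB}, and the decomposition~\eqref{eq:free} below also appears
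in~\cite{BMW}. Our contribution is to observe that the slice computes
$\PiAB$ itself, for every Gale dual and with no character fixed, and
that the whole transfer theorem follows directly.

\subsection*{Outline}
We collect definitions and standard facts in \S\ref{sec:defns}. The two
lemmas of \S\ref{sec:slice} compare a graded module with its
invariants, and they yield the transfer theorem in
\S\ref{sec:transfer}. The supplementary \S\ref{sec:converse} recovers
the converse implications of~\cite[Theorem~3.6]{BMW}.

\section{\texorpdfstring{$D$}{D}-modules and split tori}
\label{sec:defns}

This section fixes notation and recalls the functors of~\cite{BMW}.

\subsection{\texorpdfstring{$D$}{D}-modules}
All varieties are smooth, affine and complex, and $D$-modules are left
modules over the ring of algebraic differential operators. As
in~\cite{BMW}, regularity is meant in the algebraic sense, which
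includes a condition at infinity.

For a morphism $f\colon U\to U'$, the inverse image $f^*M$ is
$\CC[U]\otimes_{\CC[U']}M$, on which vector fields act by the chain
rule. We use the direct image $f_+$ only for \'etale $f$. In that case
vector fields lift uniquely, giving a ring map $D_{U'}\to D_U$, and
$f_+$ is restriction of scalars along this map.

\begin{theorem}[{see \cite[Theorems~3.2.3 and~6.1.5, \S3.1, \S6.1]{HTT}}]
\label{thm:stability}
Inverse images, \'etale direct images, submodules and quotients of
holonomic modules are holonomic. The same holds with ``regular
holonomic'' in place of ``holonomic.'' \qed
\end{theorem}

On a torus or an affine space $U$ with coordinates $x$, put
\[
M(x)=\CC(x)\otimes_{\CC[U]}M
\quad\text{and}\quad
D(x)=\CC(x)\otimes_{\CC[U]}D_U.
\]
The \emph{rank} of $M$ is $\dim_{\CC(x)}M(x)$; it is finite if $M$ is
holonomic. Following~\cite{BMW}, we say that $M$ has \emph{irreducible}
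or \emph{reducible monodromy representation} according to whether the
$D(x)$-module $M(x)$ is irreducible or reducible.

\subsection{Coordinates adapted to the torus action}
Let $n=d+m$ with $d,m>0$, and let
\[
i\colon X=(\CC^*)^n\hookrightarrow\barX=\CC^n
\quad\text{and}\quad
j\colon Z=(\CC^*)^m\hookrightarrow\barZ=\CC^m
\]
be the inclusions. The coordinates on $\barX$ and $\barZ$ are $x$ and
$z$, and $\theta=(x_k\del_{x_k})_k$ and $\eta=(z_k\del_{z_k})_k$ are
regarded as column vectors. For an integer matrix $G$, we write $x^G$
for the tuple of monomials whose exponents are the columns of $G$.

\begin{convention}
\label{conv:matrices}
Fix a matrix $\tilde A\in\mathrm{GL}(n,\ZZ)$ and write
\[
\tilde A=\begin{bmatrix}A\\ A^\perp\end{bmatrix},
\qquad
\tilde A^{-1}=\begin{bmatrix}C^\perp& C\end{bmatrix},
\]
where $A$ has $d$ rows and $C$ has $m$ columns. Fix also a \emph{Gale
dual} of $A$, that is, an integer $n\times m$ matrix $B$ whose columns
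span $\ker_\QQ(A)$. Then $B=CK$ with $K=A^\perp B$ nonsingular. The
columns of $C$ are a basis of $\ker_\ZZ(A)$, so those of $B$ span this
lattice exactly when $K\in\mathrm{GL}(m,\ZZ)$.
\endrk
\end{convention}

The \emph{$A$-grading} on $D_\barX$ and $D_X$ is given by
$\deg(x^u\del_x^v)=Au-Av$, and the \emph{Euler operators} are the
entries $E_1,\dots,E_d$ of $E=A\theta$. The monomials
\[
t=x^{C^\perp}\quad\text{and}\quad y=x^C
\]
are coordinates on $X$. They identify $X$ with $T\times Y$, where
$T=(\CC^*)^d$ and $Y=(\CC^*)^m$. Since $\tilde A\theta$ acts on the
function $x^u$ by the vector of scalars $\tilde Au$, we have
\[
E=(t_k\del_{t_k})_k
\quad\text{and}\quad
\lambda:=A^\perp\theta=(y_k\del_{y_k})_k .
\]
Moreover $\deg(t^\alpha)=\alpha$ and $\deg(y_k)=0$. Thus the degree
zero part of $D_X=D_T\otimes_\CC D_Y$ is $D_Y[E]$, and $E$ commutes
with $D_Y$.

The map $\mu\colon Y\to Z$, $y\mapsto y^K$, is finite and \'etale. The
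associated inclusion $D_Z\subseteq D_Y$ is given by
\begin{equation}
\label{eq:DZ}
z=y^K\quad\text{and}\quad \eta=K^{-1}\lambda .
\end{equation}

\begin{definition}[{\cite[Definitions~3.4 and~4.1]{BMW}}]
\label{def:functors}
For an $A$-graded $D_X$-module $N$, let $\DeAB(N)$ be its degree zero
part $N_0$, with $D_Z$ acting through~\eqref{eq:DZ}. In other words,
$\DeAB(N)=\mu_+N_0$. For an $A$-graded $D_\barX$-module $M$, let
$\PiAB(M)=j_+\DeAB(i^*M)$.
\endrk
\end{definition}

\begin{definition}
\label{def:Thol}
For $U=X$ or $U=\barX$, the category $\Thol U$ consists of the finitely
generated $A$-graded $D_U$-modules in which
$\dim_\CC\CC[E]\gamma<\infty$ for each homogeneous element $\gamma$.
\endrk
\end{definition}

In~\cite[Definition~2.3]{BMW}, the requirement on $\gamma$ is that
$D_T/D_T\fa$ be holonomic for $\fa=\ann_{\CC[E]}(\gamma)$. This is the
same condition: for any ideal $\fa\subseteq\CC[E]$, the module
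\begin{equation}
\label{eq:L}
D_T/D_T\fa=\CC[t^{\pm}]\otimes_\CC\CC[E]/\fa
\end{equation}
is a connection, hence holonomic, if $\fa$ has finite codimension, and
it has infinite rank otherwise. Note that $i^*$ maps $\Thol\barX$ to
$\Thol X$, because $\CC[E]x^u=x^u\CC[E]$ for $u\in\ZZ^n$.

\section{Torus invariants as a restriction}
\label{sec:slice}

In this section, we compare an $A$-graded $D_X$-module $N$ with the
$D_Y$-module $N_0$. As $t^\alpha$ is a unit of degree $\alpha$,
\begin{equation}
\label{eq:free}
N=\bigoplus_{\alpha\in\ZZ^d}t^\alpha N_0=\CC[t^\pm]\otimes_\CC N_0 .
\end{equation}
Let $s\colon Y\to X=T\times Y$ be the slice $y\mapsto((1,\dots,1),y)$.

\begin{lemma}
\label{lem:slice}
There is an isomorphism of $D_Y$-modules $N_0\cong s^*N$. If $N$ is in
$\Thol X$, then $N_0$ is finitely generated over $D_Y$ and is killed by
an ideal $\fa\subseteq\CC[E]$ of finite codimension.
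\end{lemma}

\begin{proof}
The natural map $N_0\to N/\sum_k(t_k-1)N=s^*N$ is $D_Y$-linear, and it
is bijective by~\eqref{eq:free}.

If $N$ is in $\Thol X$, then by~\eqref{eq:free} it has generators
$\gamma_1,\dots,\gamma_r$ of degree zero. The vector space
$G=\sum_k\CC[E]\gamma_k$ has finite dimension, and
$N_0=\sum_kD_Y[E]\gamma_k=D_YG$. Since $E$ commutes with $D_Y$, we may
take $\fa=\ann_{\CC[E]}(G)$.
\end{proof}

The proof of the next lemma uses the familiar fact that a submodule of
a weight module is a weight module.

\begin{lemma}
\label{lem:irreducible}
Let $N$ be in $\Thol X$, and set $V=N_0(y)$. Then the $D(x)$-module
$N(x)$ is zero, respectively irreducible, if and only if the
$D(y)$-module $V$ is.
\end{lemma}

\begin{proof}
By~\eqref{eq:free}, $N(x)=\CC(t,y)\otimes_{\CC(y)}V$, so we may assume
that $V\neq0$. The ring $\CC[E]$ acts on $V$ by $D(y)$-linear maps, and
by Lemma~\ref{lem:slice} it acts through a finite dimensional quotient.
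Hence for some $\beta\in\CC^d$, the $D(y)$-submodule
\[
V^\beta=\{v\in V\mid E_kv=\beta_kv\text{ for all }k\}
\]
is nonzero.

Suppose that $N(x)$ is irreducible, and let $W\subseteq V^\beta$ be any
nonzero $D(y)$-submodule. The subspace
$\CC(t,y)\otimes_{\CC(y)}W$ is stable under $E$ and $\lambda$, so it is
a nonzero $D(x)$-submodule of $N(x)$. This forces $W=V$. Thus
$V^\beta=V$, and $V$ is irreducible.

Suppose that $V$ is irreducible, so that again $V^\beta=V$. Let
$S\subseteq N(x)$ be a nonzero $D(x)$-submodule. By clearing
denominators, we find in $S$ a nonzero finite sum
$\sum_\alpha t^\alpha v_\alpha$ with $v_\alpha\in V$. Its nonzero terms
are joint eigenvectors of $E$ for the distinct eigenvalues
$\alpha+\beta$, so each of them lies in $S$. Dividing one of them by
$t^\alpha$ shows that the $D(y)$-submodule $S\cap V$ is nonzero.
Therefore $S\supseteq V$, and $S=N(x)$.
\end{proof}

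\section{The transfer theorem for
\texorpdfstring{$D_\barX$}{DbarX}-modules}
\label{sec:transfer}

We can now prove the main result.

\begin{theorem}
\label{thm:transfer}
Let $M$ be in $\Thol\barX$. Then $\PiAB(M)$ is finitely generated over
$D_Z$, and as a $D_\barZ$-module it has the following properties.
\begin{enumerate}
\item\label{item:hol}
It is holonomic, and in particular finitely generated, if $M$ is
holonomic.
\item\label{item:reg}
It is regular holonomic if $M$ is regular holonomic.
\item\label{item:mon}
It has reducible monodromy representation if $M$ does. The converse is
true when the columns of $B$ span the lattice $\ker_\ZZ(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $N=i^*M$, so that $\PiAB(M)$ is $N_0$ with scalars restricted along
$D_\barZ\subseteq D_Z\subseteq D_Y$. By~\eqref{eq:DZ},
$D_Y=\sum_uD_Zy^u$, where $u$ runs over representatives of the finite
group $\ZZ^m/K\ZZ^m$. Hence Lemma~\ref{lem:slice} gives finite
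generation over $D_Z$. It also gives
\[
\PiAB(M)\cong j_+\mu_+s^*i^*M=(j\circ\mu)_+\,(i\circ s)^*M,
\]
so \eqref{item:hol} and~\eqref{item:reg} follow from
Theorem~\ref{thm:stability}.

For~\eqref{item:mon}, the localization
$\CC(z)\otimes_{\CC[z^\pm]}\CC[y^\pm]$ of $\CC[y^\pm]$ is a domain of
finite dimension over $\CC(z)$, so it is the field $\CC(y)$.
Consequently $\PiAB(M)(z)$ is $V=N_0(y)$, viewed as a module over
$D(z)\subseteq D(y)$. By Lemma~\ref{lem:irreducible}, $M(x)=N(x)$ is
reducible exactly when $V$ is reducible over $D(y)$, and then $V$ is
also reducible over the subring $D(z)$. If the columns of $B$ span
$\ker_\ZZ(A)$, then $K\in\mathrm{GL}(m,\ZZ)$ and $D(z)=D(y)$, which
gives the converse.
\end{proof}

The following example shows that $D_Z$ cannot be replaced by $D_\barZ$
in the first assertion of Theorem~\ref{thm:transfer}.

\begin{example}
\label{ex:not fg}
Let $M=D_\barX/\sum_kD_\barX E_k$, the module
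of~\cite[Example~2.6]{BMW}. It lies in $\Thol\barX$, since
$(E_k-\alpha_k)P=PE_k$ for every operator $P$ of degree $\alpha$. Here
\[
\PiAB(M)=D_Y[E]/\langle E\rangle=D_Y\supseteq D_Z .
\]
This module contains the chain of $D_\barZ$-submodules
$D_\barZ z_1^{-1}\subseteq D_\barZ z_1^{-2}\subseteq\cdots$. Every
inclusion is strict, because $z_1^{-k-1}=Pz_1^{-k}$ in $D_Z$ implies
$P=z_1^{-1}\notin D_\barZ$. As $D_\barZ$ is Noetherian, $\PiAB(M)$ is
not finitely generated over $D_\barZ$.
\endrk
\end{example}

\begin{remark}
\label{rem:lattice}
If a finitely generated $D_\barZ$-module is wanted for every $M$ in
$\Thol\barX$, choose finitely many generators of $\PiAB(M)$ over $D_Z$,
and let $Q$ be the $D_\barZ$-submodule that they generate. Saturated
Horn systems, and the presentations in~\cite[Corollary~5.8]{BMW}, arise
from $D_Z$-modules in this way. Since $Q\subseteq\PiAB(M)$ and
$Q(z)=\PiAB(M)(z)$, statements \eqref{item:hol}--\eqref{item:mon} of
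Theorem~\ref{thm:transfer} hold for $Q$ as well.
\endrk
\end{remark}

\section{Converses for \texorpdfstring{$D_X$}{DX}-modules}
\label{sec:converse}

Omitting $i$ and $j$ from the proof of Theorem~\ref{thm:transfer} gives
the same statements for the $D_Z$-module $\DeAB(N)$, for any $N$ in
$\Thol X$. In this setting, \cite[Theorem~3.6]{BMW} also contains the
converses of~\eqref{item:hol} and~\eqref{item:reg}. These were not
needed above, but they follow from two surjections.

\begin{proposition}
\label{prop:converse}
Let $N$ be in $\Thol X$. If $\DeAB(N)$ is (regular) holonomic, then so
is $N$.
\end{proposition}

\begin{proof}
The multiplication map
\[
\mu^*\DeAB(N)=\CC[y^\pm]\otimes_{\CC[z^\pm]}N_0\longrightarrow N_0
\]
is surjective, and it is $D_Y$-linear by the Leibniz rule for $\eta$.
By Theorem~\ref{thm:stability}, $N_0$ is a (regular) holonomic
$D_Y$-module.

Take $\fa$ as in Lemma~\ref{lem:slice}, and set $L=D_T/D_T\fa$.
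By~\eqref{eq:L}, $L$ is a trivial vector bundle with connection
$\mathrm d+\sum_kR_k\,\mathrm dt_k/t_k$, where $R_k$ is the constant
matrix of $E_k$ on $\CC[E]/\fa$. Its poles on $(\mathbb P^1)^d$ are
logarithmic, so it is regular. The external product $L\boxtimes N_0$ is
holonomic, as is any external product of holonomic
modules~\cite[\S3.2]{HTT}. It is regular if $N_0$ is, because regularity
can be tested on the derived restrictions to
curves~\cite[Theorem~6.1.6]{HTT}, and on a curve it survives tensoring
with a regular connection. Finally, the map
\[
L\boxtimes N_0\longrightarrow N,\qquad P\otimes v\longmapsto Pv,
\]
is well defined since $\fa N_0=0$, is $D_X$-linear since $D_T$ commutes
with $D_Y$, and is surjective by~\eqref{eq:free}.
Theorem~\ref{thm:stability} completes the proof.
\end{proof}

\end{document}
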